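\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\K}{\mathbf K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{THEOREM}
\newtheorem{pro}{PROPOSITION}
\newtheorem{lem}{LEMMA}
\newtheorem{rem}{REMARK}
\numberwithin{equation}{section}

\begin{document}

\title{Complex zeros of the sine and Bessel kernel determinants and the poles of a Painlev\'e V transcendent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We prove that the Fredholm determinant of the sine kernel, as an entire function of the gap length, has no zeros in the closed right half-plane. Equivalently, the Painlev\'e V transcendent of Jimbo, Miwa, M\^ori and Sato has no poles there. In the left half-plane we find the growth of the determinant and the density of its zeros in terms of complete elliptic integrals, and we show that the zeros of its even and odd factors asymptotically fill alternate rows of a lattice. This confirms recent numerical observations of Van Assche. For the Bessel kernel of order $\nu>-1$, the open right half-plane is free of zeros if and only if $\nu\le1$.

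\tableofcontents

\section{Introduction}

Consider a large matrix from the Gaussian unitary ensemble, and an interval in the bulk of the spectrum which contains $2x/\pi$ eigenvalues on average. The probability that the interval is empty converges to
\begin{equation}\label{F}
F(x)=\det[I-K_x],\qquad K_x(u,v)=\frac{\sin x(u-v)}{\pi(u-v)}\quad\text{on }L^2(-1,1).
\end{equation}
Jimbo, Miwa, M\^ori and Sato \cite{JMMS} showed that $F$ is a tau function of the fifth Painlev\'e ($\mathrm P_5$) equation. One form of their result is
\begin{equation}\label{gaudin}
(\ln F)''(x)=-r(x)^2,
\end{equation}
where $r$ solves a second order equation of $\mathrm P_5$ type. As $x\to+\infty$, there is a complete expansion
\begin{equation}\label{dyson}
\ln F(x)\sim-\frac{x^2}2-\frac14\ln x+\frac1{12}\ln2+3\zeta'(-1)+\sum_{j\ge1}c_jx^{-j},
\end{equation}
found by Dyson \cite{Dyson}. It was proved to all orders, apart from the constant, by Deift, Its and Zhou \cite{DIZ}. The constant was established by Krasovsky \cite{Kr} and Ehrhardt \cite{Eh1}.

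At the hard edge, the sine kernel is replaced by the Bessel kernel. Let $\lambda_{\min}$ be the smallest eigenvalue in the Laguerre unitary ensemble of size $n$ with weight $\lambda^\nu e^{-\lambda}$, $\nu>-1$. Then
\begin{equation}\label{hard}
\lim_{n\to\infty}\mathrm{Prob}\Big[\lambda_{\min}>\frac{x^2}{4n}\Big]=E_\nu(x),\qquad x>0,
\end{equation}
where $E_\nu$ is the determinant \eqref{E} below; see \cite{Fo,TW2}. Moreover,
\begin{equation}\label{besselasy}
\ln E_\nu(x)=-\frac{x^2}4+\nu x+O(\ln x),\qquad x\to+\infty;
\end{equation}
see \cite{Eh2} for $|\nu|<1$ and \cite{DKV} for all $\nu>-1$.

\subsection*{Pole-free regions of Painlev\'e transcendents}

The function $F$ is entire, and by \eqref{gaudin} its zeros are the poles of $r$. Asymptotic methods can show that a special Painlev\'e transcendent has no \emph{large} poles in a sector; see \cite{AK} for $\mathrm P_5$. They say nothing about the finite part of the sector. For the tritronqu\'ee solution of Painlev\'e I, the absence of all poles in the sector was Dubrovin's conjecture, proved by Costin, Huang and Tanveer \cite{CHT}. Novokshenov \cite{No} proposed a similar conjecture for other truncated solutions. Huang, Xu and Zhang \cite{HXZ} proved it for the Hastings--McLeod solution of Painlev\'e II, which governs the soft edge; see also Bertola \cite{Be}.

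The corresponding question in the bulk was recently studied by Van Assche \cite{VA} by means of Pad\'e approximation. His computations indicate that
\begin{itemize}
\item[(i)] $r$ has no poles in $\Re x\ge0$;
\item[(ii)] $r$ has infinitely many poles in $\Re x<0$;
\item[(iii)] these poles form two families which interlace in a regular pattern.
\end{itemize}
The evidence in \cite{VA} is numerical, and we know of no earlier proof of (i).

In this paper we prove (i) and (ii), give the counting law for the poles, and prove an asymptotic form of (iii). Statement (i) comes from a sharp result for Bessel determinants of arbitrary order.

\subsection{The determinants for complex gap lengths}

Let $B_{\nu,x}$ be the operator on $L^2(0,1)$ with kernel $x\sqrt{uv}\,J_\nu(xuv)$. The Bessel determinant is
\begin{equation}\label{E}
E_\nu(x)=\det[I-B_{\nu,x}^2].
\end{equation}
The operator $x^{-\nu-1}B_{\nu,x}$ is an entire function of $x^2$ with values in the Hilbert--Schmidt class. Hence $E_\nu$ is analytic for $|\arg x|<\pi$, it is entire in $x^2$ if $\nu$ is an integer, and
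\begin{equation}\label{small}
E_\nu(x)=1+O(|x|^{2\nu+2}),\qquad x\to0.
\end{equation}
Restricting $K_x$ to even and odd functions gives Gaudin's factorization \cite{Ga,Me}
\begin{equation}\label{factor}
F=D_+D_-,\qquad D_+=E_{-1/2},\qquad D_-=E_{1/2}.
\end{equation}
Both factors are entire, and $D_+$ is the bulk gap probability of the orthogonal ensemble. We put
\begin{equation}\label{rH}
r(x)=\frac{d}{dx}\ln\frac{D_-(x)}{D_+(x)},\qquad H(x)=1+\frac{F'(x)}{xF(x)} .
\end{equation}
This $r$ is the function in \eqref{gaudin}, and $H$ is the Hamiltonian of Section \ref{sec:ham}.

\section{Statement of results}

\subsection{The zero-free half-plane}

\begin{thm}\label{t1}
Let $\nu>-1$.
\begin{itemize}
\item[(a)] If $\nu\le1$, there is a positive measure $\sigma_\nu$ on $(0,\infty)$, with $\int(1+t)^{-1}d\sigma_\nu<\infty$, such that
\begin{equation}\label{rep}
E_\nu(x)=\exp\left(-\frac{x^2}4+\nu\int_0^\infty\frac{x^2}{x^2+t}\,d\sigma_\nu(t)\right),\qquad \Re x>0.
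\end{equation}
In particular, $E_\nu$ has no zeros in $\Re x>0$.
\item[(b)] If $\nu>1$, then $E_\nu$ has zeros in $\Re x>0$. It has none in $|\arg x|<\pi/(2\nu)$.
\item[(c)] $E_\nu$ has a zero on the imaginary axis if and only if $\nu$ is an odd integer.
\end{itemize}
\end{thm}

\begin{thm}\label{t2}
The determinant $F$ has no zeros, and $r$ has no poles, in $\Re x\ge0$. For every $\delta>0$, the expansion \eqref{dyson} holds uniformly as $x\to\infty$ in $|\arg x|\le\frac\pi2-\delta$.
\end{thm}

\subsection{The Boutroux equations}

To describe the left half-plane, we use the complete elliptic integrals
\begin{equation}\label{KA}
\K(h)=\int_0^{\pi/2}\frac{dt}{\sqrt{1-h\sin^2t}},\qquad
A(h)=\int_0^{\pi/2}\frac{h\cos^2t\,dt}{\sqrt{1-h\sin^2t}},
\end{equation}
with principal branches on $\C\setminus[1,\infty)$. Note that $A(0)=0$ and $A(1)=1$.

\begin{pro}\label{p1}
For each $\theta\in(\frac\pi2,\pi)$ there is a unique $h=h(\theta)$ with $\Im h>0$ such that
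\begin{equation}\label{bou}
\Im\big(e^{i\theta}A(h)\big)=0,\qquad \Re\big(e^{i\theta}A(1-h)\big)=0 .
\end{equation}
The function $h(\theta)$ is continuous and satisfies $|h(\theta)-\frac12|<\frac12$. It tends to $0$ as $\theta\to\frac\pi2$ and to $1$ as $\theta\to\pi$.
\end{pro}

We extend $h$ continuously to $[0,\pi]$ by setting $h=0$ on $[0,\frac\pi2]$ and $h(\pi)=1$.

\subsection{Growth and zeros in the left half-plane}

Since $F(\bar x)=\overline{F(x)}$, it suffices to consider $0\le\arg x\le\pi$.

\begin{thm}\label{t3}
Let $\delta>0$. As $x\to\infty$ at distance at least $\delta$ from the zeros of $F$,
\begin{equation}\label{growth}
\ln|F(x)|=\frac12\Re\Big(\big(h(\arg x)-1\big)x^2\Big)+o(|x|^2),
\end{equation}
uniformly for $0\le\arg x\le\pi$.
\end{thm}

\begin{thm}\label{t4}
All zeros of $F$ are simple, and they are distributed as follows.
\begin{itemize}
\item[(a)] For $\frac\pi2\le\theta'<\theta''\le\pi$, the number of zeros with $|x|\le L$ and $\theta'\le\arg x\le\theta''$ is
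\begin{equation}\label{count}
\frac{L^2}4\int_{\theta'}^{\theta''}\frac{d\theta}{\Re\big(\K(1-h(\theta))\,\overline{\K(h(\theta))}\big)}+o(L^2),\qquad L\to\infty .
\end{equation}
\item[(b)] Let $x_n\to\infty$ be zeros of $F$ with $\arg x_n\to\theta\in(\frac\pi2,\pi)$, and let $h=h(\theta)$. The zeros of $w\mapsto F(x_n+w)$ converge, locally and one to one, to the points
\begin{equation}\label{lattice}
j\,\K(1-h)+2il\,\K(h),\qquad j,l\in\mathbb Z .
\end{equation}
Those with $j$ even belong to the same factor $D_\pm$ as $x_n$, and those with $j$ odd belong to the other factor.
\end{itemize}
\end{thm}

\begin{rem}
The integrand in \eqref{count} is positive. Thus $r$ has infinitely many poles, and the half-plane in Theorem \ref{t2} cannot be replaced by a wider sector. The two families in \cite{VA} are the zeros of $D_+$ and $D_-$, so part (b) describes their interlacing.
\end{rem}

\begin{rem}
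Elliptic behavior of Painlev\'e transcendents and the averaging method go back to Boutroux \cite{Bo}; see also \cite{JK}, and \cite{St} for the use of rescaled limits. Shimomura \cite{Sh} obtained elliptic asymptotics for $\mathrm P_5$ along generic directions by the isomonodromy method. Our argument needs no monodromy data, and it is uniform up to the critical directions $\frac\pi2$ and $\pi$, as \eqref{growth} and \eqref{count} require. It gives the local lattice up to translation; we do not compute its offset.
\end{rem}

Theorems \ref{t1} and \ref{t2} are proved in Section \ref{sec:hankel}. Section \ref{sec:ham} compares the Hamiltonian system for $F$ with its autonomous limit. In Section \ref{sec:avg} we follow the Hamiltonian along large circles, starting from the zero-free half-plane. Theorems \ref{t3} and \ref{t4} are deduced in Section \ref{sec:proofs}, and Proposition \ref{p1} is proved in Appendix \ref{app}.

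\section{Hankel determinants with sectorial weights}\label{sec:hankel}

\subsection{A non-vanishing lemma}

Let $\mu$ be a positive measure on $(0,\infty)$ with infinite support and finite moments. For $z\in\C\setminus(-\infty,0]$, put $\Delta_0=1$ and
\[
\Delta_n(z)=\det\left[\int\lambda^{j+k}(\lambda+z)^\nu d\mu(\lambda)\right]_{j,k=0}^{n-1}.
\]
We apply the sectoriality argument familiar from Toeplitz operators \cite{BS}.

\begin{lem}\label{l1}
If $|\nu\arg z|<\pi$, then $\Delta_n(z)\ne0$ for all $n$, and the argument of $\Delta_{n+1}(z)/\Delta_n(z)$ lies between $0$ and $\nu\arg z$.
\end{lem}

\begin{proof}
For $\lambda>0$, the number $(\lambda+z)^\nu$ lies in the closed sector between the arguments $0$ and $\nu\arg z$. This sector has opening less than $\pi$. Hence, for each polynomial $p\ne0$, the integral $\int|p|^2(\lambda+z)^\nu d\mu$ is a nonzero point of the sector. So the Hankel matrices have trivial kernels. Now let $p$ be the monic polynomial of degree $n$ with $\int p\lambda^k(\lambda+z)^\nu d\mu=0$ for $k<n$. Then
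\[
\frac{\Delta_{n+1}}{\Delta_n}=\int p\,\lambda^n(\lambda+z)^\nu d\mu=\int|p|^2(\lambda+z)^\nu d\mu . \qedhere
\]
\end{proof}

A \emph{complete Bernstein function} is a nonnegative function on $(0,\infty)$ which extends analytically to $\C\setminus(-\infty,0]$ with nonnegative imaginary part in the upper half-plane. We use two facts from \cite[Chapters 6 and 7]{SSV}. The class is closed under finite pointwise limits on $(0,\infty)$. Moreover, a member $g$ with $g(0+)=0$ and $g(z)=o(z)$ as $z\to+\infty$ has the form
\begin{equation}\label{cbf}
g(z)=\int_0^\infty\frac z{z+t}\,d\sigma(t),\qquad \sigma\ge0,\quad\int\frac{d\sigma(t)}{1+t}<\infty .
\end{equation}

\subsection{The Bessel determinant: proof of Theorem \ref{t1}}

Take $d\mu=e^{-\lambda}d\lambda$. Shifting all eigenvalues by $\varepsilon$, as in \cite{FH}, and using Heine's formula gives
\[
\mathrm{Prob}[\lambda_{\min}>\varepsilon]=e^{-n\varepsilon}\Delta_n(\varepsilon)/\Delta_n(0).
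\]
By \eqref{hard},
\begin{equation}\label{fn}
f_n(z):=\frac{\Delta_n(z/4n)}{\Delta_n(0)}\longrightarrow f(z):=e^{z/4}E_\nu(\sqrt z),\qquad z>0 .
\end{equation}
By \eqref{besselasy} and \eqref{small}, we have $\ln f(z)=O(\sqrt z)$ as $z\to+\infty$, and
\begin{equation}\label{f0}
\ln f(z)=\frac z4+O(|z|^{\nu+1}),\qquad z\to0 .
\end{equation}

\medskip\noindent\emph{Part (a).} If $\nu=0$, then $f=1$. If $0<|\nu|\le1$, Lemma \ref{l1} applies on the whole slit plane. Summing the principal logarithms of the ratios $\Delta_{k+1}/\Delta_k$, we see that $\nu^{-1}\ln f_n$ is analytic there, with nonnegative imaginary part in the upper half-plane. It is real on $(0,\infty)$, hence nondecreasing, and it vanishes at $0+$. So it is a complete Bernstein function. The limit $\nu^{-1}\ln f$ therefore has the form \eqref{cbf}. This proves \eqref{rep} for $x>0$, and for $\Re x>0$ by analytic continuation.

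\medskip\noindent\emph{Part (c).} For $\tau>0$ we have $B_{\nu,i\tau}=ie^{i\pi\nu/2}\widetilde B_\tau$, where $\widetilde B_\tau$ has the real symmetric kernel $\tau\sqrt{uv}\,I_\nu(\tau uv)$. If $\ell_j(\tau)\ge0$ are the eigenvalues of $\widetilde B_\tau^2$, then
\begin{equation}\label{imag}
E_\nu(i\tau)=\prod_j\big(1+e^{i\pi\nu}\ell_j(\tau)\big).
\end{equation}
The product can vanish only if $\nu$ is odd. In that case it does vanish for some $\tau$, since the largest eigenvalue passes continuously from $0$ to $\infty$.

\medskip\noindent\emph{Part (b).} Let $\nu>1$. Heine's formula gives $|f_n(z)|\le f_n(|z|)$. By Vitali's theorem, \eqref{fn} holds locally uniformly on the slit plane, and
\begin{equation}\label{fbound}
\ln|f(z)|\le C(1+|z|^{1/2}).
\end{equation}
Lemma \ref{l1} and Hurwitz's theorem show that $f\ne0$ for $|\arg z|<\pi/\nu$. Suppose now that $f$ has no zeros at all in the slit plane.

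If $\nu$ is an integer, then $f$ is entire of order at most $\frac12$. Thus $f(z)=\prod(1+z/z_j)$ with $z_j>0$. By \eqref{f0}, $\sum z_j^{-1}=\frac14$ and $\sum z_j^{-2}=0$, which is impossible.

If $\nu$ is not an integer, then $\Psi(x)=\ln f(x^2)$ is analytic in $\Re x>0$ and, by (c), continuous in $\Re x\ge0$. By \eqref{imag} and continuity from $\tau=0$,
\[
\Im\Psi(i\tau)=\sum_j\operatorname{Arg}\big(1+e^{i\pi\nu}\ell_j(\tau)\big).
\]
Let $\epsilon$ be the sign of $\sin\pi\nu$. Then $\epsilon\Im\Psi\ge0$ on the boundary of the first quadrant. We claim that the same holds inside it.

For $L\ge1$, we have $\Re\Psi\le CL$ in the half-disc $\{|x|<2L,\ \Re x>0\}$, and $|\Psi(L)|\le CL$. Map this half-disc conformally onto the unit disc, sending $L$ to $0$. By scaling and the reflection principle, the image of $Le^{i\theta}$ has distance at least $c\cos\theta$ from the unit circle. The Borel--Carath\'eodory inequality then gives
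\[
|\Psi(Le^{i\theta})|\le C'L/\cos\theta .
\]
In the quarter-disc of radius $L$, harmonic measure from a fixed point has density $O(L^{-2}\sin2\theta)$ with respect to $d\theta$ on the circular arc. So the arc contributes $O(1/L)$ to the Poisson integral of $\Im\Psi$. Letting $L\to\infty$ proves the claim.

As in part (a), it follows that $\epsilon\ln f$ has the form \eqref{cbf}. From \eqref{f0} we get $\int t^{-1}d\sigma=\epsilon/4$, and then
\[
\int_0^\infty\frac{d\sigma(t)}{t(z+t)}=\frac\epsilon z\left(\frac14-\frac{\ln f(z)}z\right)=O(z^{\nu-1})\to0,\qquad z\to0+ .
\]
Hence $\sigma=0$, a contradiction. \hfill$\Box$

\subsection{The sine determinant: proof of Theorem \ref{t2}}

The absence of zeros and poles follows from \eqref{factor}, \eqref{rH} and Theorem \ref{t1} with $\nu=\pm\frac12$. Since $|x^2+t|\ge(|x|^2+t)\cos(\arg x)$, formulas \eqref{rep} and \eqref{besselasy} give
\begin{equation}\label{Dbound}
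\left|\ln D_\pm(x)+\frac{x^2}4\right|\le\frac{C|x|}{\cos(\arg x)},\qquad \Re x>0,\quad|x|\ge1 .
\end{equation}

Let $G_N$ be the remainder in \eqref{dyson} after the terms with $j<N$, and fix $0<\theta_0<\frac\pi2$. Then $G_N=O(x^{-N})$ on the positive axis, and $G_N=O(|x|)$ for $0\le\arg x\le\theta_0$. Apply the Phragm\'en--Lindel\"of principle, in the part of this sector where $|x|\ge1$, to
\[
x^NG_N(x)\exp\left(\frac{i(N+1)}{2\theta_0}\ln^2x\right).
\]
This yields $G_N(x)=O(|x|^{-N+(N+1)\arg x/\theta_0})$. In any smaller sector the exponent tends to $-\infty$ as $N\to\infty$, which proves the expansion. \hfill$\Box$

\medskip
We record two consequences of \eqref{Dbound}. Uniformly in $|\arg x|\le\frac\pi2-\delta$,
\begin{equation}\label{right}
H(x)=O(1/|x|),\qquad r(x)\to1,\qquad x\to\infty .
\end{equation}
The first follows from Cauchy's estimate. The second follows from Vitali's theorem, applied to $L^{-1}\ln(D_-/D_+)(L\xi)$, which tends to $\xi$ for $\xi>0$.

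\section{The Hamiltonian system and its autonomous limit}\label{sec:ham}

\subsection{Differential identities}

The equations of \cite{JMMS} can be written as follows. For $x>0$ there are functions $P,Q$ such that
\begin{gather*}
P'=Q(P^2-1)-\frac P{2x},\qquad Q'=P(1-Q^2)-\frac Q{2x},\\
H=(1-P^2)(1-Q^2),\qquad r=PQ .
\end{gather*}
This is the system in \cite[Section 3.1]{VA}, with $t=2x/\pi$ and $(p,q)=\frac\pi2\sqrt t\,(P,Q)$. For the identification of $PQ$ with the logarithmic derivative in \eqref{rH}, see \cite{Me,TW1}. With $\rho=P^2-Q^2$ we obtain
\begin{gather}
r'=\rho-\frac rx,\qquad \rho'=2r(r^2-1-H)-\frac\rho x,\qquad H'=\frac{1-H-r^2}x,\label{sys}\\
\rho^2=(r^2+1-H)^2-4r^2 .\label{curve}
\end{gather}
These are identities between meromorphic functions, so they hold on $\C$. The last equation in \eqref{sys} is \eqref{gaudin}.

Suppose that $D_\pm$ vanish to orders $m_\pm$ at a zero of $F$. The residue of $r$ there is $c=m_--m_+$. Equation \eqref{gaudin} gives $m_++m_-=c^2$, so $c\ne0$. As $H$ has only a simple pole, \eqref{curve} gives $c^2=c^4$. Thus \emph{all zeros of $F$ are simple}, and $r$ has residue $\mp1$ at the zeros of $D_\pm$.

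On the negative axis, $D_\pm(-L)=\det[I+S_\pm]$. Here $S_\pm$ is the positive operator on $L^2(0,L)$ with kernel
\[
S_\pm(u,v)=\frac{\sin(u-v)}{\pi(u-v)}\pm\frac{\sin(u+v)}{\pi(u+v)} .
\]
The $L$-derivative of $\ln\det[I+S_\pm]$ is the kernel of $S_\pm(I+S_\pm)^{-1}$ at $(L,L)$. It lies between $0$ and $S_\pm(L,L)\le2/\pi$. Therefore
\begin{equation}\label{left}
|r(-L)|\le\frac2\pi,\qquad H(-L)=1+O(1/L).
\end{equation}

\subsection{Periods and actions}

Dropping the terms with $1/x$ in \eqref{sys} leaves a constant $H=h$ and a function $r=Y(w)$ with
\begin{equation}\label{aut}
Y''=2Y(Y^2-1-h),\qquad Y'^2=(Y^2+1-h)^2-4Y^2 .
\end{equation}
Up to translation, the solutions are $\pm1$ and $\pm\tanh w$ if $h=0$, and $0$ and $2/\sin2w$ if $h=1$. For other $h$, the only solution is
\begin{equation}\label{sn}
Y(w)=(1-k)\operatorname{sn}\big((1+k)w\big),\qquad k=\sqrt h,
\end{equation}
with modulus $(1-k)/(1+k)$. In every case $Y$ is meromorphic, and $Y=\pm(w-w_0)^{-1}+O(w-w_0)$ at each pole. In particular, $Y^2$ has no residues.

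By Landen's transformation, the periods of \eqref{sn} are generated by
\[
\omega_1=2i\K(h),\qquad\omega_2=2\K(1-h).
\]
Its poles form a translate of the lattice \eqref{lattice}, with residues alternating in $j$. These statements hold for $0<h<1$, and elsewhere by analytic continuation. A period cell has area $4\Re(\K(1-h)\overline{\K(h)})>0$.

Let $\mathcal A_j$ be the integral of $1-h-Y^2$ over the period $\omega_j$. We claim that
\begin{equation}\label{actions}
\frac{d\mathcal A_j}{dh}=-\omega_j,\qquad \mathcal A_1=-4iA(h),\qquad\mathcal A_2=4A(1-h).
\end{equation}
On the curve $\rho^2=(r^2+1-h)^2-4r^2$ we have $\omega_j=\oint dr/\rho$ and $\mathcal A_j=\oint(1-h-r^2)\,dr/\rho$. The first formula then follows from
\[
\frac\partial{\partial h}\,\frac{1-h-r^2}\rho=-\frac1\rho+\frac\partial{\partial r}\,\frac r\rho .
\]
For $0<h<1$, the two periods can be traversed with $1-k\le Y\le1+k$ and $|Y|\le1-k$, respectively. Hence $\mathcal A_1\to0$ as $h\to0$ and $\mathcal A_2\to0$ as $h\to1$. Since $A'=\K/2$, this proves \eqref{actions}. Legendre's relation $\K(h)A(1-h)+\K(1-h)A(h)=\frac\pi2$ becomes
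\begin{equation}\label{leg}
\omega_1\mathcal A_2-\omega_2\mathcal A_1=4\pi i .
\end{equation}

For $h\ne0,1$, define the real-linear map $\mathcal L_h:\C\to\C$ by $\mathcal L_h(\omega_j)=\mathcal A_j$. It does not depend on the choice of basis. A primitive of $1-h-Y^2$ differs from $\mathcal L_h(w)$ by a doubly periodic function, which is continuous in $(h,w)$ away from the poles. Therefore
\begin{equation}\label{mean}
\int_0^w(1-h-Y^2)\,dv=\mathcal L_h(w)+O(1)\qquad\text{if }|Y(0)|\le10,\ |Y(w)|\le10 .
\end{equation}
The error is uniform in $w$, in the solution $Y$, and for $h$ in compact subsets of $\C\setminus\{0,1\}$.

\subsection{Local approximation}

We call a point $x\ne0$ \emph{regular} if $|r(x)|\le10$. By \eqref{curve}, a bound for $H$ at a regular point gives a bound for $\rho$.

\begin{lem}\label{l2}
Let $x_n\to\infty$ be regular points with $H(x_n)\to h\in\C$. Along a subsequence, there is a solution $Y$ of \eqref{aut} with the following properties.
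\begin{itemize}
\item[(a)] $r(x_n+w)\to Y(w)$ locally uniformly on $\C$ in the spherical metric.
\item[(b)] $x_n\big(H(x_n+w)-H(x_n)\big)\to\int_0^w(1-h-Y^2)\,dv$ locally uniformly away from the poles of $Y$.
\item[(c)] The functions
\[
T_n(w)=\frac{F(x_n+w)}{F(x_n)}\,e^{-wx_n(H(x_n)-1)}
\]
converge locally uniformly to an entire function whose zeros are simple and are exactly the poles of $Y$. A pole with residue $\mp1$ attracts a zero of $D_\pm$.
\end{itemize}
\end{lem}

\begin{proof}
Pass to a subsequence along which $(r,\rho)(x_n)$ converges, and let $Y$ have the limiting initial data. The complement of the poles of $Y$ is connected. Continuous dependence in \eqref{sys} gives $(r,\rho,H)(x_n+w)\to(Y,Y',h)$ locally uniformly on this complement. Integrating the equation for $H$ gives (b).

We have $T_n(0)=1$, $T_n'(0)=0$ and $(\ln T_n)''=-r(x_n+w)^2$. So $T_n$ converges away from the poles, and then everywhere by the maximum principle. The limit $T$ satisfies $(\ln T)''=-Y^2$, which identifies its zeros. By Hurwitz's theorem, a small circle about a pole of $Y$ eventually encloses exactly one zero $w_n$ of $T_n$. Integrating $r$ over this circle shows that its residue at $w_n$ equals that of $Y$. This proves (c).

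Finally, $r(x_n+w)$ minus its principal part at $w_n$ converges on the circle, hence inside it. This proves (a).
\end{proof}

\begin{lem}\label{l3}
There is a constant $C$ such that, for every sufficiently large regular $x$ with $|H(x)|\le2$:
\begin{itemize}
\item[(a)] each open unit disc whose center is within distance $2$ of $x$ contains a regular point;
\item[(b)] $|H(x')-H(x)|\le C/|x|$ for each regular $x'$ with $|x'-x|\le3$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that a solution of \eqref{aut} with $|h|\le2$ satisfies $|Y|<10$ somewhere in each open unit disc. Otherwise $U=1/Y$ is analytic in such a disc, with $|U|\le0.1$ and
\[
U'^2=\big(1+(1-h)U^2\big)^2-4U^2 .
\]
Then $U'$ stays within $0.11$ of one of the numbers $\pm1$. So $U$ changes by more than $0.4$ along a segment of length $\frac12$, which is impossible.

A sequence of counterexamples to (a) would now contradict Lemma \ref{l2}(a). For a sequence of counterexamples to (b), we may assume that $x_n'-x_n\to w$. Then $|Y(w)|\le10$ by Lemma \ref{l2}(a), and Lemma \ref{l2}(b) gives a contradiction.
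\end{proof}

\section{Asymptotics of the Hamiltonian as $x\to\infty$}\label{sec:avg}

\begin{pro}\label{p2}
For large $L$ and every $\theta\in[0,\pi]$, there is a regular point $x$ with $|x-Le^{i\theta}|\le2$ and
\[
H(x)=h(\theta)+o(1),\qquad L\to\infty,
\]
uniformly in $\theta$.
\end{pro}

\subsection{Averaging along a large circle}

Put $\vartheta_j=j/L$ for $0\le j\le\pi L$. The point $x_0=L$ is regular by \eqref{right}. As long as $|H(x_j)|\le2$, Lemma \ref{l3} provides a regular point $x_{j+1}$ with
\[
|x_{j+1}-Le^{i\vartheta_{j+1}}|<1,\qquad |H(x_{j+1})-H(x_j)|\le 2C/L .
\]
Define $g_L(\vartheta_j)=H(x_j)$, interpolate linearly, and keep $g_L$ constant after the last constructed point. The functions $g_L$ are uniformly bounded and uniformly Lipschitz on $[0,\pi]$. Let $g$ be a uniform limit along a sequence $L\to\infty$. Since $|h(\theta)|\le1$, Proposition \ref{p2} will follow once we show that $g=h$.

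By \eqref{right} and continuity, $g=0$ on $[0,\frac\pi2]$. If $|g|<1$ on all of $[0,\pi]$, the construction would reach the negative axis for large $L$. Lemma \ref{l3}(b) and \eqref{left} would then give $g(\pi)=1$, a contradiction. So there is a first $\theta_2\le\pi$ with $|g(\theta_2)|=1$. Let $\theta_1$ be the last zero of $g$ before $\theta_2$. Then
\begin{equation}\label{interval}
\frac\pi2\le\theta_1<\theta_2\le\pi,\qquad 0<|g|<1\quad\text{on }(\theta_1,\theta_2).
\end{equation}

Write $\xi=e^{i\theta}$. We claim that
\begin{equation}\label{avg}
\xi\,\frac{dg}{d\theta}=\mathcal L_{g}(i\xi)\qquad\text{on }(\theta_1,\theta_2).
\end{equation}
Fix $[\theta',\theta'']\subset(\theta_1,\theta_2)$ and an integer $m\ge1$. By Lemma \ref{l2}(a), (b) and \eqref{mean}, for large $L$ in our sequence and all $\vartheta_j\in[\theta',\theta'']$,
\[
\big|x_j\big(H(x_{j+m})-H(x_j)\big)-\mathcal L_{H(x_j)}(x_{j+m}-x_j)\big|\le C_1 ,
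\]
where $C_1$ does not depend on $m$. Also $|x_{j+m}-x_j-ime^{i\vartheta_j}|\le3$ for large $L$. Divide by $x_j$, sum over consecutive blocks of $m$ indices, and let $L\to\infty$. The result is
\[
g(\theta'')-g(\theta')=\int_{\theta'}^{\theta''}\xi^{-1}\mathcal L_g(i\xi)\,d\theta+O(1/m).
\]
Letting $m\to\infty$ proves \eqref{avg}.

\subsection{First integrals: proof of Proposition \ref{p2}}

Continue the periods and actions along $g$, and write $i\xi=t_1\omega_1+t_2\omega_2$ with $t_1,t_2$ real. Then \eqref{avg} reads $\xi g'=t_1\mathcal A_1+t_2\mathcal A_2$. By \eqref{actions},
\[
\frac d{d\theta}(\xi\mathcal A_j)=(t_1\omega_1+t_2\omega_2)\mathcal A_j-\omega_j(t_1\mathcal A_1+t_2\mathcal A_2).
\]
Using \eqref{leg}, we obtain
\begin{equation}\label{first}
\frac d{d\theta}\big(\xi A(g)\big)=\pi t_2,\qquad \frac d{d\theta}\big(\xi A(1-g)\big)=\pi it_1,
\end{equation}
where
\[
t_2=\frac{\Re\big(i\xi\,\overline{\K(g)}\big)}{2\Re\big(\K(1-g)\overline{\K(g)}\big)} .
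\]

By \eqref{interval}, $A(g)$ and $\K(g)$ keep their principal values. The function $\xi A(g)$ vanishes at $\theta_1$, so it is real by \eqref{first}. As $\theta\to\theta_1$, the numerator of $t_2$ tends to $-\frac\pi2\sin\theta_1<0$. Thus $\xi A(g)$ is initially negative. It cannot vanish on $(\theta_1,\theta_2)$, because $\Re(A(g)/g)>0$ by \eqref{KA}. Therefore
\begin{equation}\label{I1}
\xi A(g)<0\qquad\text{on }(\theta_1,\theta_2).
\end{equation}
In particular $\Im A(g)>0$. Hence $\Im g>0$, by \eqref{argA} and the reality of $A$ on $(-1,1)$.

We may now take the principal value of $A(1-g)$ as well. The second equation in \eqref{first} gives
\begin{equation}\label{I2}
\Re\big(\xi A(1-g)\big)=\cos\theta_1\le0\qquad\text{on }(\theta_1,\theta_2).
\end{equation}
Let $\varphi(g)=\arg A(g)-\arg A(1-g)$. By \eqref{I1}, the number $\xi A(1-g)$ has argument $\pi-\varphi(g)$. So \eqref{I2} says that $\cos\varphi(g)\ge0$. By \eqref{phi}, this forces $\varphi(g)\le\frac\pi2$, and then $|g-\frac12|<\frac12$.

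The closure of this disc meets the unit circle only at $1$. Hence $g(\theta_2)=1$. Letting $\theta\to\theta_2$ in \eqref{I1} gives $\theta_2=\pi$, and doing so in \eqref{I2} gives $\theta_1=\frac\pi2$. Equations \eqref{I1} and \eqref{I2} now imply \eqref{bou}, so $g=h$ by Proposition \ref{p1}. \hfill$\Box$

\section{Proof of Theorems \ref{t3} and \ref{t4}}\label{sec:proofs}

\subsection{Growth of the determinant: proof of Theorem \ref{t3}}

Let $y$ be a large regular point with $|H(y)|\le2$, and let $|y'-y|\le5$. Suppose that $y'$ is regular, or that it has distance at least $\delta$ from the zeros of $F$. Lemma \ref{l2} gives, uniformly,
\begin{equation}\label{step}
\ln|F(y')|-\ln|F(y)|=\Re\big((y'-y)\,y\,(H(y)-1)\big)+O(1).
\end{equation}

Put $\theta=\arg x$. By Proposition \ref{p2}, for each integer $j\ge j_0$ there is a regular point $y_j$ within distance $2$ of $je^{i\theta}$. These points satisfy $H(y_j)\to h(\theta)$, uniformly in $\theta$. The initial value $\ln|F(y_{j_0})|$ is bounded uniformly in $\theta$, since regular points in a bounded set stay away from the zeros of $F$.

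Now sum \eqref{step} along $y_{j_0},\dots,y_{\lfloor|x|\rfloor},x$. Since
\[
\sum_jy_j(y_{j+1}-y_j)=\frac{x^2}2+O(|x|),
\]
we obtain \eqref{growth}. \hfill$\Box$

\subsection{Distribution of the zeros: proof of Theorem \ref{t4}}

Simplicity was proved in Section \ref{sec:ham}. Let $x_n\to\infty$ be any sequence in the closed upper half-plane with $\arg x_n\to\theta$. Proposition \ref{p2} gives regular points within distance $2$ of $x_n$ at which $H\to h(\theta)$. By Lemma \ref{l2}, along a subsequence, the zeros of $F(x_n+w)$ converge one to one to the poles of a solution of \eqref{aut} with $h=h(\theta)$.

If $\theta\in(\frac\pi2,\pi)$, these poles form a translate of \eqref{lattice}, with residues alternating in $j$. If the $x_n$ are zeros, this translate contains $0$, so it does not depend on the subsequence. This proves (b).

The same compactness has two further consequences. First, the number of zeros in a unit square is bounded uniformly over the plane. Hence sectors of opening $\eta$ about the rays $\arg x=\frac\pi2$ and $\arg x=\pi$ contain $O(\eta L^2+L)$ zeros with $|x|\le L$.

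Second, fix $m$, and consider a square of side $m$ far from the origin. If the argument $\theta$ of its center lies in $[\frac\pi2+\eta,\pi-\eta]$, the square contains
\[
\frac{m^2}{2\Re\big(\K(1-h(\theta))\overline{\K(h(\theta))}\big)}+O_\eta(m)
\]
zeros. Tile the sector by such squares and let $L\to\infty$, then $m\to\infty$, and finally $\eta\to0$. This proves \eqref{count}. \hfill$\Box$

\begin{appendices}
\section{The Boutroux equations: proof of Proposition \ref{p1}}\label{app}

Let $\Im h>0$. For $0<t<\frac\pi2$ we have $0<-\arg(1-h\sin^2t)<\pi-\arg h$. Thus \eqref{KA} gives
\begin{equation}\label{argA}
\arg h<\arg A(h)<\frac{\pi+\arg h}2 .
\end{equation}
Write $\ln\frac h{1-h}=X+iy$. This maps the upper half-plane onto the strip $0<y<\pi$, and $y<\frac\pi2$ is equivalent to $|h-\frac12|<\frac12$. Adding \eqref{argA} for $h$ and for $1-\bar h$, we obtain
\begin{equation}\label{phi}
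y<\varphi(h):=\arg A(h)-\arg A(1-h)<\pi+\frac y2<\frac{3\pi}2 .
\end{equation}
Consequently, \eqref{bou} is equivalent to
\[
\varphi(h)=\frac\pi2,\qquad\arg A(h)=\pi-\theta .
\]

The function $\varphi$ is bounded, positive and harmonic in the strip, and it vanishes on $y=0$. It is therefore the Poisson integral of its values on $y=\pi$, with kernel
\[
\frac1{2\pi}\,\frac{\sin y}{\cosh(X-X')+\cos y}.
\]
This kernel has positive $y$-derivative for $0<y\le\frac\pi2$, so the same is true of $\varphi$. For $y\ge\frac\pi2$ we have $\varphi>\frac\pi2$ by \eqref{phi}. Hence the set $\Gamma=\{\varphi=\frac\pi2\}$ is an analytic graph $y=y(X)\in(0,\frac\pi2)$ over the whole $X$-axis. In the $h$-plane, it is an arc from $0$ to $1$ inside the disc $|h-\frac12|<\frac12$.

Suppose that the derivative of $\arg A(h)$ along $\Gamma$ vanishes at some point, and let $v\ne0$ be a tangent vector there. Then $v\K(h)/A(h)$ and $v\K(1-h)/A(1-h)$ are both real. As $A(h)/A(1-h)$ is purely imaginary on $\Gamma$, so is $\K(1-h)/\K(h)$. This contradicts $\Re(\K(1-h)\overline{\K(h)})>0$.

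Thus $\arg A(h)$ is strictly monotone along $\Gamma$. Since $A(1)=1$, it tends to $0$ as $h\to1$. Since $\arg A(h)=\frac\pi2+\arg A(1-h)$ on $\Gamma$, it tends to $\frac\pi2$ as $h\to0$. So it maps $\Gamma$ homeomorphically onto $(0,\frac\pi2)$, and the proposition follows. \hfill$\Box$
\end{appendices}

\end{document}
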